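\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corl}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title{Bounded versus linear packing chromatic number\\ in cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a {\em packing $k$-coloring} of a graph $G$, the vertices receive colors from $\{1,\ldots,k\}$, and vertices of color $i$ are more than $i$ apart. The least $k$ for which this is possible is the {\em packing chromatic number} $\chi_p(G)$. Balogh, Kostochka and Liu showed that $\chi_p$ is unbounded on cubic graphs, which raises the problem of recognizing the cubic graphs on which it is small. We show that this problem is intractable even in its crudest form: there are constants $k$ and $\epsilon>0$ such that it is NP-hard to distinguish $n$-vertex cubic graphs with $\chi_p\leq k$ from those with $\chi_p>\epsilon n$. The girth may be required to exceed any fixed number. Thus, unless $\mathrm{P}=\mathrm{NP}$, the packing chromatic number has no polynomial-time approximation with sublinear ratio, even on cubic graphs. We also construct cubic graphs of bounded treewidth with $\chi_p>n/20$, and show that planar subcubic graphs of large girth have $\chi_p\leq 14$.
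\end{abstract}

\section{Introduction}

Call a set of vertices of a graph $G$ {\em $i$-independent} if no two of its members are joined by a path of length at most $i$. A {\em packing $k$-coloring} of $G$ is a map $f:V(G)\to\{1,\ldots,k\}$ in which every class $f^{-1}(i)$ is $i$-independent. The least $k$ for which such a map exists is the {\em packing chromatic number} $\chi_p(G)$.

The parameter is due to Goddard, Hedetniemi, Hedetniemi, Harris and Rall~\cite{GHHHR}; see~\cite{BFKR} for a survey. They proved that deciding whether $\chi_p(G)\leq 4$ is NP-complete. Fiala and Golovach~\cite{FG} proved NP-completeness for trees when the number of colors is part of the input. Kim, Lidick\'y, Masa\v r\'\i k and Pfender~\cite{KLMP} showed that $\chi_p$ cannot be approximated within $n^{1/2-\epsilon}$ on $n$-vertex graphs unless $\mathrm{NP}=\mathrm{ZPP}$. The last two reductions use vertices of unbounded degree. For {\em subcubic} graphs, those with no vertex of degree above $3$, Gastineau~\cite{G} proved NP-completeness of some variants with other sequences of distances.

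Subcubic graphs have been at the center of the subject. Sloper~\cite{S} showed that seven colors suffice for subcubic trees. Balogh, Kostochka and Liu~\cite{BKL} proved that no constant suffices for all cubic graphs, even for those of large girth. Bre\v sar and Ferme~\cite{BF} then gave explicit examples, with a lower bound logarithmic in the number of vertices. Since then the question has been {\em which} subcubic graphs can be colored with few colors. For example, a constant number suffices for $2$-connected bipartite outerplanar subcubic graphs~\cite{BGT} and for $1$-subdivisions of subcubic graphs, where Hou, Liu and Wang~\cite{HLW} recently obtained the conjectured bound $5$. Our main result shows that, unless $\mathrm P=\mathrm{NP}$, the question has no efficiently checkable answer. One cannot even separate the two extreme orders of magnitude.

\begin{theo}\label{main}
For each integer $g\geq 3$ there are an integer $k$ and a real $\epsilon>0$ for which the following problem is NP-hard. Given a connected $n$-vertex cubic graph $G$ of girth at least $g$, distinguish between the cases
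$$\chi_p(G)\leq k\qquad\mbox{and}\qquad \chi_p(G)>\epsilon n.$$
\end{theo}

In particular, for every sufficiently large fixed $k$, packing $k$-colorability of cubic graphs is NP-complete. Also, it is NP-hard to approximate $\chi_p$ within a factor $\epsilon n/k$. This raises the bound $n^{1/2-\epsilon}$ of~\cite{KLMP} to linear, and it does so for the smallest nontrivial maximum degree. The order of magnitude is optimal, since giving every vertex its own color is an $n$-approximation.

The proof needs cubic graphs whose packing chromatic number is much larger than their diameter. The following explicit examples have a short proof that needs no computer.

\begin{theo}\label{explicit}
For each integer $t\geq 1$ there is a cubic graph $G_t$ with $n=20\cdot 2^t$ vertices, girth $5$, treewidth at most $14$ and diameter at most $2t+6$, such that $\chi_p(G_t)\geq \frac{n}{20}+2t+7$.
\end{theo}

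It is a well-known open problem whether $\chi_p$ is bounded on planar subcubic graphs (see~\cite{BF,BGT}). We do not settle it. However, one of our lemmas quickly gives the case of large girth, so neither Theorem~\ref{main} nor the result of~\cite{BKL} extends to planar graphs of large girth.

\begin{theo}\label{planar}
Every planar subcubic graph $G$ of girth at least $151$ has $\chi_p(G)\leq 14$.
\end{theo}

The next section collects notation and tools. In Section~3 we prove Theorem~\ref{explicit} and construct a gadget $B$ with $\chi_p(B)$ much larger than $\diam(B)$. Seen from far away, $B$ is a single point that demands $\chi_p(B)$ different colors. We need to know nothing else about its colorings. In Section~4 we place copies of $B$ at the vertices of a graph $X$, at distances chosen so that the supply of colors just meets the demand if $X$ is $3$-colorable. If $X$ has no large independent set, then the supply falls short by a linear amount. Theorems~\ref{main} and~\ref{planar} are proved in the last section.

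\section{Preliminaries}
\subsection{Notation}

We write $d_G(u,v)$ for the distance between $u$ and $v$ in $G$, $\alpha(G)$ for the independence number of $G$, and $[k]$ for $\{1,\ldots,k\}$. The distance between two sets of vertices, in particular between two edges, is the least distance between their members. A property holds for {\em almost every} $n$-vertex graph in a class if the proportion of labeled members having it tends to $1$ as the even number $n$ tends to infinity.

\subsection{Known results}

We will use four theorems from the literature. The first is a consequence of the PCP theorem.

\begin{theo}[Feige, Halld\'orsson, Kortsarz and Srinivasan~\cite{FHKS}; see also Petrank~\cite{P}]\label{pcp}
There is $0<\gamma<1$ such that it is NP-hard to distinguish $3$-colorable $5$-regular graphs from $5$-regular graphs in which every assignment of three colors to the vertices leaves at least a $\gamma$-fraction of the edges monochromatic.
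\end{theo}

We need it in the following standard form.

\begin{corl}\label{gap}
There is $0<\eta<1$ such that it is NP-hard to distinguish $3$-colorable $7$-regular graphs from $7$-regular graphs $X$ with $\alpha(X)\leq (1-\eta)|V(X)|/3$.
\end{corl}

\begin{proof}
Given a $5$-regular graph $Y$ with $m$ vertices, let $X$ be the Cartesian product of $Y$ and $K_3$, with vertex set $V(Y)\times\mathbb Z_3$. If $\phi$ is a proper $3$-coloring of $Y$, then $(y,j)\mapsto\phi(y)+j$ is a proper $3$-coloring of $X$. An independent set $I$ of $X$ gives a proper $3$-coloring of $|I|$ vertices of $Y$. Any extension of it to $V(Y)$ has at most $5(m-|I|)$ monochromatic edges. In the second case of Theorem~\ref{pcp} this yields $|I|\leq(1-\gamma/2)m$, so we may take $\eta=\gamma/2$.
\end{proof}

The next two theorems are needed only for the case $g\geq 6$ of Theorem~\ref{main}. The first is the estimate established in the last section of~\cite{BKL}, where the constant is $0.9785+\frac{2\cdot 0.45537}{127}+\frac1{95}<0.997$.

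\begin{theo}[Balogh, Kostochka and Liu~\cite{BKL}]\label{bkl}
Fix $k\geq 12$ and $g\geq 2k+2$. Almost every $n$-vertex cubic graph of girth at least $g$ has the following property: if $C_1,\ldots,C_k$ are disjoint vertex sets and each $C_i$ is $i$-independent, then $|C_1|+\ldots+|C_k|\leq 0.997n$.
\end{theo}

\begin{theo}[Bollob\'as~\cite{B}]\label{exp}
There is $\sigma>0$ such that in almost every $n$-vertex cubic graph, at least $\sigma|S|$ edges leave each vertex set $S$ with $|S|\leq n/2$.
\end{theo}

For fixed $g$, the proportion of cubic graphs with girth at least $g$ has a positive limit (see~\cite[Section~2]{BKL}). So Theorem~\ref{exp} also holds, with the same $\sigma$, for almost every cubic graph of girth at least $g$.

The last theorem is needed only for Theorem~\ref{planar}.

\begin{theo}[Sloper~\cite{S}]\label{sloper}
Every subcubic forest has a packing $7$-coloring.
\end{theo}

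\subsection{Two observations}

Our lower bounds count colors rather than vertices.

\begin{lemma}\label{count}
Let $H_1,\ldots,H_N$ be subgraphs of $G$ isomorphic to $H$. Given a packing $k$-coloring of $G$, let $n_i$ be the number of these subgraphs on which color $i$ appears. Then
$$n_1+\ldots+n_k\geq N\chi_p(H).$$
\end{lemma}

\begin{proof}
The restriction of the coloring to $H_j$ is a packing coloring of $H_j$. It remains one if, for each $r$, the $r$th smallest color appearing on $H_j$ is renamed $r$. So at least $\chi_p(H)$ colors appear on $H_j$. Now sum over $j$.
\end{proof}

The effect of deleting an edge was determined by Bre\v sar, Klav\v zar, Rall and Wash~\cite{BKRW}. We use a local form of their observation.

\begin{lemma}\label{edge}
Let $xy\in E(G)$, and fix a packing coloring of $G-xy$ and a color $i$. Call a pair of distinct vertices of color $i$ {\em bad} if their distance in $G$ is at most $i$. If there are bad pairs, then all of them contain a common vertex at distance at most $(i-1)/2$ from $\{x,y\}$. Consequently, $\chi_p(G)\leq 2\chi_p(G-xy)$.
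\end{lemma}

\begin{proof}
Let $z$ be a vertex of color $i$ closest to $\{x,y\}$. By symmetry, assume that $\rho:=d_G(z,x)\leq d_G(z,y)$. Then a shortest $z,x$-path avoids the edge $xy$. A shortest path joining a bad pair must use $xy$, so it has the form $u\ldots xy\ldots v$. Its parts $u\ldots x$ and $y\ldots v$ have lengths $\rho_u,\rho_v\geq\rho$ with $\rho_u+\rho_v\leq i-1$. Hence $\rho\leq (i-1)/2$ and $d_{G-xy}(z,u)\leq\rho+\rho_u\leq i-1$, which forces $z=u$. For the last statement, give each of these common vertices a new color of its own.
\end{proof}

\section{Bounds for graphs of small diameter}

The idea of connecting copies of a small graph by five binary trees is due to Bre\v sar and Ferme~\cite{BF}. We use a different small graph. It demands one color more than the construction can supply to each copy, and this turns logarithmic growth into linear growth.

\begin{defn}
Let $H$ be the graph with vertices $u_i,v_i,w_i$ and edges $u_iu_{i+1}$, $v_iv_{i+2}$, $u_iw_i$, $w_iv_i$, where $i\in\mathbb Z_5$. Thus $H$ is the Petersen graph with the edges of a perfect matching subdivided.
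\end{defn}

\begin{lemma}\label{H}
(i) For any $x,y\in V(H)$ there is $i$ with $d_H(x,w_i)+d_H(y,w_i)\leq 4$.

(ii) $\chi_p(H)\geq 8$.
\end{lemma}

\begin{proof}
First we check that $\diam(H)\leq 3$. The $u_i$ form a pentagon, and so do the $v_i$. Hence $w_0$ is within distance $3$ of every $u_i$ and $v_i$. It reaches $w_{\pm1}$ in three steps through the first pentagon, and $w_{\pm2}$ through the second. The remaining pairs, up to rotation, lie in one pentagon or are joined by one of the paths $u_0w_0v_0$, $u_0u_{\pm1}w_{\pm1}v_{\pm1}$ and $u_0w_0v_0v_{\pm2}$. Since every vertex is within distance $1$ of some $w_i$, (i) follows.

Let $C_1$ be independent and $C_2$ be $2$-independent in $H$. We claim that
\begin{equation}\label{nine}
|C_1\cup C_2|\leq 9.
\end{equation}
If $C_2$ misses both pentagons, then $C_1\cup C_2$ has at most two vertices in each of them, and~\eqref{nine} holds. Suppose that $C_2$ meets a pentagon. The map $u_i\mapsto v_{2i}$, $v_i\mapsto u_{2i}$, $w_i\mapsto w_{2i}$ is an automorphism, so we may assume that $u_0\in C_2$. The vertices at distance $3$ from $u_0$ are covered by the two paths $w_2v_2v_4$ and $w_3v_3v_1$. Therefore $|C_2|\leq 3$.

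Let $I=\{i:u_i\in C_1\}$ and $J=\{i:v_i\in C_1\}$. Any two distinct indices are adjacent in one of the two pentagons, so $|I\cap J|\leq1$. Hence
$$|C_1|\leq |I|+|J|+(5-|I\cup J|)\leq 6.$$
This proves~\eqref{nine}.

By~\eqref{nine}, in a packing coloring of $H$ at least six vertices have colors greater than $2$. These colors are distinct because $\diam(H)\leq 3$. This proves (ii).
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{explicit}.}]
Let $T$ be the complete binary tree with $2^t$ leaves, and let $T_i$, $i\in\mathbb Z_5$, be disjoint copies of $T$. For each leaf $a$ of $T$, take a copy $H_a$ of $H$, and for each $i$ identify its vertex $w_i$ with the copy of $a$ in $T_i$. Finally, add a new pentagon and join it to the five roots by a matching. The resulting graph $G_t$ is cubic, has girth $5$, and has $5(2^{t+1}-1)+10\cdot2^t+5=20\cdot 2^t$ vertices. Every vertex is within distance $t+2$ of the new pentagon, so $\diam(G_t)\leq 2t+6$.

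To get a tree decomposition, assign the bag $V(H_a)$ to each leaf $a$ of $T$. To each other vertex of $T$ assign all copies of this vertex and of its two children. Above the root, put one more bag containing the five roots and the new pentagon. No bag has more than $15$ vertices.

Consider a packing $k$-coloring of $G_t$. We may assume $k\geq 2t+5$, since colors may be left unused and the bound to be proved exceeds $2t+5$. Let $n_i$ be the number of copies $H_a$ on which color $i$ appears. Let $0\leq s\leq t$. If leaves $a$ and $a'$ have a common ancestor at height $s$, then by Lemma~\ref{H}(i) every vertex of $H_a$ is within distance $2s+4$ of every vertex of $H_{a'}$. Hence $n_i\leq 2^{t-s}$ for all $i\geq 2s+4$. By Lemmas~\ref{count} and~\ref{H}(ii),
$$8\cdot 2^t\leq\sum_{i=1}^k n_i\leq 3\cdot 2^t+2\sum_{s=0}^t2^{t-s}+(k-2t-5)=7\cdot2^t+k-2t-7.$$
So $k\geq 2^t+2t+7$, as required.
\end{proof}

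We can now construct the gadget.

\begin{lemma}\label{gadget}
For all $g\geq3$ and $M>0$ there is a connected graph $B$ of girth at least $g$ such that $\chi_p(B)\geq M\diam(B)$, exactly eight vertices of $B$ have degree $2$, and all other vertices have degree $3$.
\end{lemma}

\begin{proof}
Let $B$ be obtained from a connected cubic graph $A$ by subdividing one edge $e$ eight times. Then $\diam(B)\leq\diam(A)+16\leq17\diam(A)$. Since $B$ contains $A-e$, Lemma~\ref{edge} gives $\chi_p(B)\geq\chi_p(A)/2$. So it is enough to find connected cubic graphs $A$ of girth at least $g$ with arbitrarily large ratio $\chi_p(A)/\diam(A)$. For $g\leq5$ these are given by Theorem~\ref{explicit}.

For larger $g$, let $\beta=1+\sigma/3$, with $\sigma$ as in Theorem~\ref{exp}. Choose $k\geq\max\{12,g\}$ so that $\sum_{i>k}\beta^{-\lfloor i/2\rfloor}\leq0.001$. For each large even $n$, there is an $n$-vertex cubic graph $A$ of girth at least $2k+2$ with the properties in Theorems~\ref{bkl} and~\ref{exp}. By the second property, every ball of radius $r$ in $A$ has at least $\beta^r$ vertices or more than $n/2$ vertices. So $A$ is connected and $\diam(A)=O(\log n)$.

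The balls of radius $\lfloor i/2\rfloor$ around the members of an $i$-independent set are disjoint. So such a set has at most $n\beta^{-\lfloor i/2\rfloor}+1$ members. Summing the class sizes of an optimal packing coloring, we get $n\leq0.997n+0.001n+\chi_p(A)$. Thus $\chi_p(A)/\diam(A)\to\infty$ as $n\to\infty$.
\end{proof}

\section{Bounds on $\chi_p(G_X)$}

Throughout this section $g\geq 3$ is fixed and $\eta$ is as in Corollary~\ref{gap}. To each $7$-regular graph $X$ we associate a cubic graph $G_X$, and then bound $\chi_p(G_X)$ from both sides.

\subsection{The construction}

Since $G_X$ must be cubic, we use chains in place of long paths. Fix a connected cubic graph $Q$ of girth at least $g$ and an edge $xy$ lying on a cycle of $Q$. Set
$$q=|V(Q)|,\qquad\delta=d_{Q-xy}(x,y)+1,\qquad\kappa=2^q,\qquad b=8\kappa q,\qquad\tau=(b+2\kappa)\delta+1.$$
Note that $\delta\geq g\geq3$.

\begin{defn}
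An {\em $m$-chain} is a sequence of $m+2\kappa$ disjoint copies of $Q-xy$, called {\em links}, in which the vertex $y$ of each link is joined to the vertex $x$ of the next one. The first $\kappa$ links form one {\em buffer} of the chain, the last $\kappa$ links form the other, and the remaining $m$ links form its {\em middle}. To {\em connect} vertices $p$ and $p'$ by the chain, we join $p$ to the vertex $x$ of the first link and $p'$ to the vertex $y$ of the last link.
\end{defn}

After this operation all vertices of the chain have degree $3$. Moreover,
\begin{equation}\label{length}
\parbox{5.3in}{\em a path crossing the middle from one buffer to the other has length greater than $m\delta$, and some $p,p'$-path through the chain has length $(m+2\kappa)\delta+1$.}
\end{equation}

By Lemma~\ref{gadget} with $M=(8+32\tau)/\eta$, we can fix a gadget $B$ for which $K:=\chi_p(B)$ and $D:=\diam(B)$ satisfy $\eta K\geq 8D+32\tau$. Let $a=\lceil (K+b)/(4\delta)\rceil$ and $\ell=a\delta$. Since $b+4\delta\leq\tau$, we have
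\begin{equation}\label{ell}
K+b\leq4\ell<K+\tau\qquad\mbox{and}\qquad\eta\ell\geq2D+8\tau.
\end{equation}
In particular, $K>\kappa$ and $\ell>\max\{D,b\}$. Call $3a$-chains {\em long} and $b$-chains {\em short}. None of these choices depends on $X$.

The following tree will limit the use of very large colors.

\begin{lemma}\label{tree}
For each $N\geq3$ there is a tree $T$ with $N$ leaves and all other vertices of degree $3$ such that for every integer $s\geq0$, each $(2s+2)$-independent set of leaves has at most $\max\{1,N/2^s\}$ members.
\end{lemma}

\begin{proof}
Choose $h\geq1$ with $3\cdot2^{h-1}\leq N<3\cdot2^h$. Start from the rooted tree in which all non-leaves have degree $3$ and all $3\cdot2^{h-1}$ leaves have depth $h$. Obtain $T$ by giving two children to each of $N-3\cdot2^{h-1}$ of these leaves. If $s\geq h$, then any two leaves are within distance $2s+2$. If $s<h$, group the leaves by their ancestor at depth $h-s$, counting a vertex as its own ancestor. Each group has at least $2^s$ leaves, and any two leaves in a group are within distance $2s+2$.
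\end{proof}

\begin{defn}
Let $X$ be a $7$-regular graph with $N$ vertices. Take the tree $T$ from Lemma~\ref{tree} and identify its leaves with the vertices of $X$. In $X\cup T$, the vertices of $X$ have degree $8$ and the others have degree $3$. The graph $G_X$ is obtained from $X\cup T$ as follows.
\begin{enumerate}
\item Each $v\in V(X)$ is replaced by a copy $B_v$ of $B$. The eight edges at $v$ are attached to the eight vertices of degree $2$ in $B_v$, one to each.
\item Each edge of $X\cup T$ with at least one end in $V(X)$ is replaced by a long chain connecting its ends.
\item Each other edge of $T$ is replaced by a short chain connecting its ends.
\end{enumerate}
\end{defn}

The graph $G_X$ is cubic and connected. Each of its cycles lies in a copy of $B$, lies in a link, or passes through a whole chain. So $G_X$ has girth at least $g$.

\subsection{The upper bound}

\begin{lemma}\label{yes}
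If $X$ is $3$-colorable, then $\chi_p(G_X)\leq6\ell$.
\end{lemma}

\begin{proof}
Let $\phi:V(X)\to\{0,1,2\}$ be a proper coloring. For $v\in V(X)$, the {\em big zone} $Z_v$ consists of $B_v$ and the eight buffers adjacent to it. These buffers have $b$ vertices in total. A {\em small zone} consists of a non-leaf vertex of $T$ and the three buffers adjacent to it, so it has at most $b$ vertices. The zones and the middles of the chains partition $V(G_X)$. Number the vertices of $Q$ by $0,\ldots,q-1$, and color $G_X$ by the following rules. (The first rule is a variant of a device used for paths in~\cite{GHHHR} and for unit interval graphs in~\cite{KLMP}.)
\begin{enumerate}
\item If the $h$th link of a chain is in the middle, then its vertex number $j$ gets color $2^j+(h\bmod 2^j)$. All these colors are less than $\kappa$.
\item The vertices of each small zone get distinct colors from $\{\kappa+1,\ldots,\kappa+b\}$. All these colors are at most $2b$.
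\item In $Z_v$, first give $B_v$ a packing $K$-coloring, and give the buffer vertices the distinct colors $K+1,\ldots,K+b$. By~\eqref{ell}, no color exceeds $4\ell$. Then replace each color $i>3\ell$ in $Z_v$ by $i+\phi(v)\ell$.
\end{enumerate}
The largest color is at most $6\ell$. A color greater than $3\ell$ that appears in $Z_v$ determines $\phi(v)$. A color that appears twice in a packing coloring of $B$ is less than $D$, so it is not replaced in Rule~3. Since the replacement is injective,
\begin{equation}\label{repeat}
\parbox{5.3in}{\em if two vertices of one zone have the same color, then they lie in the same $B_v$, and this color is their original color and is less than $D$.}
\end{equation}

Suppose that distinct vertices $p$ and $p'$ have the same color $i$ and are joined by a path $P$ of length at most $i$.

\medskip
{\bf Case 1:} One of them, say $p$, is in the middle of a chain. Then $i<\kappa$, so $P$ is too short to cross a buffer and stays in this chain. Buffer vertices have colors greater than $\kappa$, so $p'$ is also in the middle. By Rule~1, $p$ and $p'$ are copies of the same vertex $z$ of $Q$, say with number $j$, and their links are $r\geq2^j$ positions apart. So the length of $P$ is at least
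$$d_{Q-xy}(z,y)+1+(r-1)\delta+d_{Q-xy}(x,z)\geq r\delta\geq3\cdot2^j>i,$$
a contradiction.

\medskip
{\bf Case 2:} $P$ lies within one zone. By~\eqref{repeat}, $p$ and $p'$ lie in the same $B_v$ and have their original color. Within $Z_v$, each buffer is attached by a single edge, so $P$ lies in $B_v$. This contradicts the choice of the coloring of $B_v$.

\medskip
{\bf Case 3:} Both $p$ and $p'$ lie in zones, but $P$ does not lie within one zone. Then $P$ crosses the middle of a chain. By~\eqref{length}, $i>\min\{b\delta,3\ell\}>2b$. So $p\in Z_u$ and $p'\in Z_v$ for some $u,v\in V(X)$. All chains at a big zone are long, so $i>3\ell>D$. Hence $u\neq v$ by~\eqref{repeat}, and $\phi(u)=\phi(v)$. Thus $uv\notin E(X)$, and no chain connects $B_u$ to $B_v$. Therefore $P$ crosses the middles of two different long chains, one at $Z_u$ and one at $Z_v$. By~\eqref{length}, its length is greater than $6\ell\geq i$, a contradiction.
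\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{no}
If $X$ has $N$ vertices and $\alpha(X)\leq(1-\eta)N/3$, then $\chi_p(G_X)>N$.
\end{lemma}

\begin{proof}
Consider a packing $m$-coloring of $G_X$. Let $S_i$ be the set of those $v\in V(X)$ for which color $i$ appears on $B_v$, and let $c=2D+2\tau$. By~\eqref{length}, a long chain can be traversed in at most $3\ell+\tau$ steps, and a short one in $\tau$ steps.

If $uv\in E(X)$, then every vertex of $B_u$ is within distance $3\ell+c$ of every vertex of $B_v$. So for $i\geq3\ell+c$ the set $S_i$ is independent in $X$, and
\begin{equation}\label{medium}
|S_i|\leq(1-\eta)\frac N3\qquad\mbox{for }i\geq3\ell+c.
\end{equation}

If $u\neq v$ and $d_T(u,v)\leq2s+2$, then the $u,v$-path in $T$ gives a route from $B_u$ to $B_v$ through two long chains and at most $2s$ short ones. So every vertex of $B_u$ is within distance $6\ell+c+2s\tau$ of every vertex of $B_v$. By Lemma~\ref{tree}, for each integer $s\geq 0$,
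\begin{equation}\label{large}
|S_i|\leq\frac N{2^s}+1\qquad\mbox{for }i\geq6\ell+c+2s\tau.
\end{equation}

We use the bound $|S_i|\leq N$ for the first $3\ell+c$ colors and~\eqref{medium} for the next $3\ell$ colors. We split the remaining colors into consecutive groups of size $2\tau$ and use~\eqref{large} with $s=0,1,2,\ldots$ for these groups. By Lemma~\ref{count},
$$KN\leq\sum_{i=1}^m|S_i|\leq(3\ell+c)N+(1-\eta)\ell N+2\tau\sum_{s=0}^\infty\frac N{2^s}+m=(4\ell-\eta\ell+2D+6\tau)N+m.$$
By~\eqref{ell}, the last coefficient of $N$ is less than $K-\tau$. Hence $m>\tau N\geq N$.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{planar}}

\begin{proof}[{\bf Proof of Theorem~\ref{main}.}]
Fix $g$, and choose $Q$, $B$ and $\ell$ as in Section~4. Let $X$ be a $7$-regular graph with $N$ vertices. The graph $X\cup T$ has $O(N)$ vertices and edges, and each of them gives rise to a bounded number of vertices of $G_X$. So $G_X$ can be constructed in polynomial time, and it has $n\leq CN$ vertices, where $C$ depends only on $g$. It is connected and cubic, and has girth at least $g$.

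Let $k=6\ell$ and $\epsilon=1/C$. If $X$ is $3$-colorable, then $\chi_p(G_X)\leq k$ by Lemma~\ref{yes}. If $\alpha(X)\leq(1-\eta)N/3$, then $\chi_p(G_X)>N\geq\epsilon n$ by Lemma~\ref{no}. The theorem now follows from Corollary~\ref{gap}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{planar}.}]
We first show by induction on $|V(G)|$ that
\begin{equation}\label{forest}
\parbox{5.3in}{\em $G$ has a set $F$ of edges, pairwise at distance at least $15$, such that $G-F$ is a forest.}
\end{equation}
This is trivial for forests. If $G$ has a vertex of degree at most $1$, delete it and use induction. Otherwise, $G$ has a path $v_1\ldots v_{30}$ whose vertices all have degree $2$ in $G$. This is clear if some component is a cycle. If none is, then suppressing the vertices of degree $2$ in a component gives a plane cubic multigraph, possibly with loops. By Euler's formula it has a cycle with at most five edges. Since $G$ has girth at least $151$, one of these edges comes from at least $31$ edges of $G$, which gives the required path.

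Let $F'$ be the set given by induction for $G'=G-\{v_1,\ldots,v_{30}\}$, and let $F=F'\cup\{v_{15}v_{16}\}$. Then $G-F$ is a forest. The new edge is at distance at least $15$ from $V(G')$. Any path that joins two vertices of $G'$ and uses a deleted vertex has length at least $31$. This proves~\eqref{forest}.

By Theorem~\ref{sloper}, $G-F$ has a packing $7$-coloring $f$. For each $e\in F$ and $i\in[7]$, apply Lemma~\ref{edge} to $f$ and the graph $(G-F)+e$. If there are bad pairs of color $i$, let $z(e,i)$ be the vertex given by the lemma. Now recolor each $z(e,i)$ with color $15-i$.

A path of length at most $7$ in $G$ contains at most one edge of $F$. So for $i\in[7]$, the vertices that keep color $i$ form an $i$-independent set in $G$. Two distinct vertices of color $15-i$ have the form $z(e,i)$ and $z(e',i)$ with $e\neq e'$. Their distance is at least $15-2\cdot\frac{i-1}2>15-i$. Thus we have a packing $14$-coloring of $G$.
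\end{proof}

\bigskip
\noindent
{\bf Remark.} The constant $k$ that we obtain in Theorem~\ref{main} is very large and depends on $g$. We do not know whether a single $k$ works for all $g$. Concerning the planar problem, suppose that a connected planar subcubic graph $H'$ has a vertex of degree at most $2$ that is within distance $h$ of all other vertices, and that $\chi_p(H')\geq2h+4$. Then the proof of Theorem~\ref{explicit}, with one binary tree in place of five, gives planar subcubic graphs with linear packing chromatic number. We do not know whether such a graph exists.

\begin{thebibliography}{99}

\bibitem{BKL} J. Balogh, A. Kostochka and X. Liu, Packing chromatic number of cubic graphs, {\em Discrete Math.} 341 (2018), 474--483; arXiv:1703.09873.

\bibitem{B} B. Bollob\'as, The isoperimetric number of random regular graphs, {\em European J. Combin.} 9 (1988), 241--244.

\bibitem{BF} B. Bre\v sar and J. Ferme, An infinite family of subcubic graphs with unbounded packing chromatic number, {\em Discrete Math.} 341 (2018), 2337--2342.

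\bibitem{BFKR} B. Bre\v sar, J. Ferme, S. Klav\v zar and D. F. Rall, A survey on packing colorings, {\em Discuss. Math. Graph Theory} 40 (2020), 923--970.

\bibitem{BGT} B. Bre\v sar, N. Gastineau and O. Togni, Packing colorings of subcubic outerplanar graphs, {\em Aequationes Math.} 94 (2020), 945--967.

\bibitem{BKRW} B. Bre\v sar, S. Klav\v zar, D. F. Rall and K. Wash, Packing chromatic number under local changes in a graph, {\em Discrete Math.} 340 (2017), 1110--1115.

\bibitem{FHKS} U. Feige, M. M. Halld\'orsson, G. Kortsarz and A. Srinivasan, Approximating the domatic number, {\em SIAM J. Comput.} 32 (2002), 172--195.

\bibitem{FG} J. Fiala and P. A. Golovach, Complexity of the packing coloring problem for trees, {\em Discrete Appl. Math.} 158 (2010), 771--778.

\bibitem{G} N. Gastineau, Dichotomies properties on computational complexity of $S$-packing coloring problems, {\em Discrete Math.} 338 (2015), 1029--1041.

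\bibitem{GHHHR} W. Goddard, S. M. Hedetniemi, S. T. Hedetniemi, J. M. Harris and D. F. Rall, Broadcast chromatic numbers of graphs, {\em Ars Combin.} 86 (2008), 33--49.

\bibitem{HLW} X. Hou, X. Liu and X. Wang, Every connected subcubic graph except the Petersen graph is packing $(1,1,2,2)$-colorable, arXiv:2603.23434 (2026).

\bibitem{KLMP} M. Kim, B. Lidick\'y, T. Masa\v r\'\i k and F. Pfender, Notes on complexity of packing coloring, {\em Inform. Process. Lett.} 137 (2018), 6--10.

\bibitem{P} E. Petrank, The hardness of approximation: gap location, {\em Comput. Complexity} 4 (1994), 133--157.

\bibitem{S} C. Sloper, An eccentric coloring of trees, {\em Australas. J. Combin.} 29 (2004), 309--321.

\end{thebibliography}

\end{document}
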